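\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\ad}{ad}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\Assoc}{\mathrm{Assoc}}
\newcommand{\Chord}{\mathrm{Chord}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ser}{\langle\!\langle x,y\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the exact denominators of Drinfeld associators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest possible denominators of a rational Drinfeld associator. In every even degree $n$ the denominator is divisible by the Minkowski number $M(n)$, and there is an even associator which attains this value in all even degrees at once. Every truncated associator with denominators dividing the Minkowski numbers extends to a full associator with the same property. This answers two questions of Alekseev, Podkopaeva and \v Severa. As an application, we find the optimal denominators of the Kontsevich knot invariant in every degree. Assuming Vandiver's conjecture, we also show that an associator with optimal denominators can be chosen to have positive radius of convergence.
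\end{abstract}

\maketitle

\section{Introduction}

A Drinfeld associator is a group-like series $\Phi(x,y)$ which solves the pentagon and hexagon equations of \cite{Dr}. Associators are the input of universal constructions in quantization, Lie theory and knot theory, and their denominators are inherited by all these constructions. Drinfeld showed that the equations can be solved over $\Q$. Bounds on denominators, for associators with values in a larger algebra of diagrams, were given by Le \cite{Le}.

The best bounds known to us are due to Alekseev, Podkopaeva and \v Severa \cite{APS}. Their main theorem provides a rational associator whose denominator in degree $n$ divides
$$
D(n)=\prod_{p\leq n+1}p^{\,[pn/(p-1)^2-1/(p-1)]},
$$
and shows that each truncated associator obeying this bound extends to a full one obeying it. Here $p$ runs over primes and square brackets stand for the integer part. They also observe that the existence statement holds for the smaller numbers
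\begin{equation}\label{M}
M(n)=\prod_{p}p^{a_p(n)},\qquad
a_p(n)=\Big[\frac{n}{p-1}\Big]+v_p\Big(\Big[\frac{n}{p-1}\Big]!\Big).
\end{equation}
These are the numbers found by Minkowski \cite{Min} in his study of finite subgroups of $\mathrm{GL}_n(\Q)$. For instance, $M(2)=24$, $M(4)=5760$ and $M(6)=2903040$.

Three problems are left open in \cite{APS}. The first is whether the exponents $a_p(n)$ are optimal (Section 3.3 there, where the case $n=p-1$ is treated). The second is whether the extension property holds for $M(n)$ (Remark 4.2). The third is the conjecture that an associator with denominators dividing $D(n)$ can have positive radius of convergence (Remark 4.4).

Theorem \ref{main}, the main result of this paper, solves the first two problems. For every rational associator and every even $n$, the denominator in degree $n$ is a multiple of $M(n)$. There is an associator which has denominator exactly $M(n)$ in each even degree and vanishes in each odd degree. Consequently, for arbitrary positive integers $d(1),d(2),\dots$,
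\begin{quote}
\emph{a rational associator whose denominator in degree $n$ divides $d(n)$ for all $n$ exists if and only if $M(n)$ divides $d(n)$ for all even $n$.}
\end{quote}
Moreover, the extension property holds for $M(n)$, both for arbitrary and for even associators.

The lower bound comes from two classical facts. The hexagon equation forces Bernoulli numbers to appear among the coefficients of $\Phi$, and the shuffle algebra over $\Z$ has divided powers. The first fact accounts for the first summand of $a_p(n)$, and the second fact for the second summand. For the upper bound we start from the $p$-adic associators of \cite{APS}. The passage to $\Q$ in \cite{APS} uses the logarithm on a subgroup of the Grothendieck--Teichm\"uller group. We use only exponentials of homogeneous elements, and these preserve the bound $M(n)$ because $M(k)^m\,m!$ divides $M(km)$.

On the third problem our result is conditional. Theorem \ref{convergent} shows that Vandiver's conjecture implies the conjecture of \cite{APS}, even with $M(n)$ in place of $D(n)$. The proof uses the recent solution of the Deligne--Drinfeld conjecture \cite{OpenAI,W}. Without Vandiver's conjecture we obtain a convergent rational associator whose denominators are optimal at all primes except one, which can be prescribed. We have not been able to remove this exception unconditionally. The other theorems of the paper do not depend on Theorem \ref{convergent}.

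The method also applies to the Kontsevich invariant of knots, whose denominators were estimated in \cite{Le} and \cite{APS}. By Theorem \ref{knots}, the least common denominator of its degree $n$ components over all knots is $M(n)$ for even $n$ and $M(n-3)$ for odd $n\geq3$. The connected sum of the trefoil and the figure-eight knot attains these values in every degree.

The Appendix contains the estimate on integral generators of the Grothendieck--Teichm\"uller Lie algebra through which Vandiver's conjecture enters.

\section{Associators and the Grothendieck--Teichm\"uller group}

\subsection{Drinfeld associators}
Throughout, $\K$ denotes a field of characteristic zero. For $h\in\K\ser$ we write $h_n$ for the component of degree $n$ and $c_n(h)$ for the coefficient of the word $x^{n-1}y$. We put $Eh=\sum_n nh_n$, and call $h$ \emph{even} if $h_n=0$ for odd $n$. The \emph{denominator} of a polynomial over $\Q$ is the least common denominator of its coefficients.

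Let $\Assoc(\K)$ be the set of series $\Phi\in\K\ser$ which are group-like for the coproduct with $x$ and $y$ primitive, and which satisfy
\begin{equation}\label{sym}
\Phi(x,y)\,\Phi(y,x)=1,
\end{equation}
\begin{equation}\label{hex}
e^{x/2}\,\Phi(z,x)\,e^{z/2}\,\Phi(y,z)\,e^{y/2}\,\Phi(x,y)=1,\qquad z=-x-y,
\end{equation}
\begin{multline}\label{pent}
\Phi(t_{12},t_{23}+t_{24})\,\Phi(t_{13}+t_{23},t_{34})=\\
\Phi(t_{23},t_{34})\,\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{12},t_{23}).
\end{multline}
The symbols $t_{ij}=t_{ji}$ are subject to $[t_{ij},t_{ik}+t_{jk}]=0$ and $[t_{ij},t_{kl}]=0$ for distinct indices. We denote by $\Assoc^{(k)}(\K)$ the set of polynomials of degree at most $k$ which satisfy all these conditions modulo terms of degree greater than $k$.

Equations \eqref{sym} and \eqref{pent} give $\Phi_1=0$, and hence $\Phi(x,0)=1$. If we exchange $x$ and $y$ in \eqref{hex} and take inverses, we find that \eqref{hex} also holds with the signs of the three exponents reversed. Thus $\Phi(-x,-y)$ is again an associator.

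\subsection{The group $\mathrm{GRT}$}
For $h,g\in\K\ser$ with $g_0=1$, put
$$
h*g=h(gxg^{-1},y)\,g .
$$
This operation is associative and linear in $h$, and it makes the series with constant term $1$ into a group. We write $\check g$ for the inverse of $g$ in this group. The derivative of $h*g$ at $g=1$ in the direction $\psi$ is
$$
L_\psi h=\partial_\psi h+h\psi ,
$$
where $\partial_\psi$ is the derivation with $\partial_\psi x=[\psi,x]$ and $\partial_\psi y=0$. The corresponding Lie bracket is $\{\psi,\phi\}=L_\phi\psi-L_\psi\phi$.

Let $\mathrm{GRT}(\K)$ be defined like $\Assoc(\K)$, with the exponentials in \eqref{hex} omitted. We use the following results of \cite[\S5]{Dr}.

\begin{theorem}[Drinfeld]\label{drinfeld}
{\rm(a)} The set $\Assoc(\Q)$ is nonempty, and the truncation maps $\Assoc(\K)\to\Assoc^{(k)}(\K)$ are surjective.

{\rm(b)} The set $\mathrm{GRT}(\K)$ is a prounipotent group under $*$, and $\Phi\mapsto\Phi*g$ is a free and transitive action on $\Assoc(\K)$. Its Lie algebra is $\grt(\K)=\prod_n\grt_n(\K)$, where $\grt_n(\K)=\grt_n(\Q)\otimes\K$ consists of Lie polynomials of degree $n$ and is zero for $n\leq2$.

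{\rm(c)} The series $\xi$ defined by $\xi*\Phi=E\Phi$, for $\Phi\in\Assoc(\K)$, form an affine subspace of $\K\ser$.
\end{theorem}

Part (b) has two consequences which we use constantly.
\begin{itemize}
\item[(A)] If $\Phi,\Psi\in\Assoc(\K)$ agree in degrees less than $n$, then $\Psi_n-\Phi_n\in\grt_n(\K)$.
\item[(B)] If $\Phi\in\Assoc(\K)$ and $\psi\in\grt_n(\K)$, then $e^{L_\psi}\Phi$ is an associator, equal to $\Phi+\psi$ up to degree $n$.
\end{itemize}
Suppose that $h(x,0)=h_0$, that $g(x,0)=1$, and that $\psi\in\grt(\K)$. Discarding the words with at least two letters $y$, we get
\begin{equation}\label{depth}
c_n(h*g)=c_n(h)+h_0\,c_n(g),\qquad c_n(L_\psi h)=h_0\,c_n(\psi).
\end{equation}
In particular, $c_n$ vanishes on brackets in $\grt(\K)$.

\subsection{Galois elements}\label{galois}
Fix a prime $p$, and let $\chi:\mathrm{Gal}(\bar\Q/\Q)\to\Z_p^*$ be the cyclotomic character, which is surjective. Each $\gamma\in\mathrm{Gal}(\bar\Q/\Q)$ determines an element $(\chi(\gamma),f^\gamma)$ of the pro-$p$ Grothendieck--Teichm\"uller group \cite{Dr,Ih}. We need three properties of the series $f^\gamma\in\Q_p\ser$.
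\begin{itemize}
\item[(G1)] It is group-like, it has no linear terms, and it is a power series in $e^x-1$ and $e^y-1$ with coefficients in $\Z_p$.
\item[(G2)] If $\chi(\gamma)=1$ and $\Phi\in\Assoc(\Q_p)$, then $f^\gamma*\Phi\in\Assoc(\Q_p)$ \cite[\S5]{Dr}.
\item[(G3)] If $\lambda=\chi(\gamma)$ is not a root of unity, then some $\Phi\in\Assoc(\Q_p)$ satisfies $f^\gamma*\Phi=\Phi(\lambda x,\lambda y)$ \cite[Theorem 3.1]{APS}.
\end{itemize}

\section{Denominator estimates}

\subsection{Minkowski numbers}

\begin{proposition}\label{mink}
For $j,m,n\geq0$ and $k\geq1$, we have
\begin{equation}\label{div}
M(j)\,M(k)^m\,m!\ \big|\ M(j+km),
\end{equation}
\begin{equation}\label{fact}
(n+1)!\ \big|\ M(n),\qquad 2^n\,n!\ \big|\ M(n).
\end{equation}
\end{proposition}

\begin{proof}
Legendre's formula gives $v_p((n+1)!)\leq[n/(p-1)]$. Together with $a_2(n)=n+v_2(n!)$, this proves \eqref{fact}.

The function $a_p$ is nondecreasing and superadditive, because the functions $n\mapsto[n/(p-1)]$ and $l\mapsto l+v_p(l!)$ are. So it remains to show that $m\,a_p(k)+v_p(m!)\leq a_p(km)$. Put $l=[k/(p-1)]$. If $l=0$, then $a_p(k)=0$ and $v_p(m!)\leq a_p(m)\leq a_p(km)$. If $l\geq1$, then $(ml)!/(l!^m\,m!)$ counts the partitions of a set into $m$ blocks of size $l$, so it is an integer. Hence
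$$
a_p(km)\geq ml+v_p((ml)!)\geq m\big(l+v_p(l!)\big)+v_p(m!),
$$
which is the desired inequality.
\end{proof}

Let $R$ be a subring of $\K$. We say that $h\in\K\ser$ is \emph{bounded over $R$} if $M(n)h_n$ has coefficients in $R$ for all $n$, and \emph{bounded up to degree $k$} if this holds for $n\leq k$. By \eqref{div}, bounded series form a ring, which contains $g^{-1}$ whenever it contains $g$ and $g_0=1$. If $w$ is a word of length $k$, then $(w*g)_n$ is a signed sum of products of letters and of components of $g$ of total degree $n-k$. Therefore
\begin{equation}\label{word}
M(n-k)\,(w*g)_n\in R\langle x,y\rangle\quad\text{if $g$ is bounded up to degree $n-k$.}
\end{equation}
In particular, $h*g$ is bounded if $h$ and $g$ are.

\subsection{The lower bound}\label{lower}
The next statement is the analogue for associators of Euler's formula for $\zeta(2k)$. It is well known (see e.g.\ \cite{Ku}), and we include a proof. We write $B_n$ for the Bernoulli numbers.

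\begin{proposition}\label{euler}
For $\Phi\in\Assoc(\K)$ and even $n\geq2$, we have $c_n(\Phi)=B_n/(2\cdot n!)$.
\end{proposition}

\begin{proof}
We compute modulo words with at least two letters $y$. For a series $s(u)$, put $\langle s\rangle=s(\ad_x)y$. Then $\langle s\rangle\langle s'\rangle=0$ and
$$
e^{ax}\langle s\rangle e^{-ax}=\langle e^{au}s\rangle,\qquad
e^{ax}e^{az}=1-\Big\langle\frac{e^{au}-1}{u}\Big\rangle .
$$
Let $\phi(u)=\sum_n c_n(\Phi)u^{n-1}$. Since $\ln\Phi$ is a Lie series without linear terms, we have
$$
\Phi(x,y)=1+\langle\phi(u)\rangle,\qquad\Phi(y,z)=1-\langle\phi(-u)\rangle,\qquad\Phi(z,x)=1+\langle\theta(u)\rangle
$$
for some series $\theta$. Put $\delta=\phi(u)-\phi(-u)$. Equation \eqref{hex} and its version with reversed signs become
$$
e^{\pm u/2}\Big(\theta-\frac1u\Big)+\delta+\frac1u\pm\frac12=0 .
$$
Eliminating $\theta$, we get
$$
\delta+\frac1u=\frac12\cdot\frac{e^u+1}{e^u-1}=\sum_{n\text{ even}}\frac{B_n}{n!}\,u^{n-1}.
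$$
For even $n\geq 2$, the coefficient of $u^{n-1}$ in $\delta$ is $2c_n(\Phi)$.
\end{proof}

The following argument will be applied to words here and to chord diagrams in Section \ref{sec:knots}. In both cases we have a degree-completed graded coalgebra $H$ spanned by \emph{monomials}, with coproduct
$$
\Delta w=\sum_S w_S\otimes w_{S^c}.
$$
The sum runs over the subsets $S$ of the set of letter positions (or chords) of $w$, and $w_S$ is the monomial formed by $S$. A linear form on $H_n$ is \emph{integral} if its values on monomials are integers. We extend it by zero to the other degrees. The product of two forms is $WW'=(W\otimes W')\circ\Delta$. Products of integral forms are integral, and $(WW')(G)=W(G)W'(G)$ if $G$ is group-like.

If $W$ is integral of degree $l\geq1$, then \emph{$W^k/k!$ is integral}. Indeed, $W^k(w)$ is the sum of the integers $W(w_{S_1})\cdots W(w_{S_k})$ over all ordered partitions $(S_1,\dots,S_k)$ into blocks of size $l$. The symmetric group permutes the blocks freely and does not change the summands. For words, this is the classical divided power structure on the shuffle algebra.

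\begin{proposition}\label{pd}
Let $G\in H$ be group-like. Suppose that for each odd prime $p$ we are given an integral form $W_{p-1}$ of degree $p-1$ such that $W_{p-1}(G)$ is a rational number of $p$-adic valuation $-1$, and that $W_2(G)=\pm1/24$. Then for every even $n\geq2$ there is an integral form $W$ of degree $n$ with $W(G)=1/M(n)$. It is an integer combination of the forms $W_2^{\,j}\,W_{p-1}^{\,k}/k!$.
\end{proposition}

\begin{proof}
Let $A\subset\Q$ be the group generated by the values on $G$ of the forms $W_2^{\,j}W_{p-1}^{\,k}/k!$ of degree $n$. All these forms are integral.

For an odd prime $p$, write $n=k(p-1)+2j$ with $0\leq2j<p-1$. Then $24^j$ is prime to $p$, since $j=0$ for $p=3$. So the value of $W_2^{\,j}W_{p-1}^{\,k}/k!$ has $p$-adic valuation $-k-v_p(k!)=-a_p(n)$. For the prime $2$, write $n=2k$. The value of $W_2^{\,k}/k!$ has $2$-adic valuation
$$
-3k-v_2(k!)=-2k-v_2((2k)!)=-a_2(n).
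$$
Thus for every prime $p$ the group $M(n)A$ contains a rational number of valuation zero, and hence an integer prime to $p$. It follows that the ideal $M(n)A\cap\Z$ contains $1$.
\end{proof}

\begin{theorem}\label{lowerbound}
For every even $n\geq2$ there is an integer linear combination of the coefficients of degree $n$ which is equal to $1/M(n)$ for every associator over every field of characteristic zero.
\end{theorem}

\begin{proof}
By Proposition \ref{euler}, we have $c_2(\Phi)=1/24$ and $c_{p-1}(\Phi)=B_{p-1}/(2\,(p-1)!)$ for odd $p$. The last number has $p$-adic valuation $-1$ by the von Staudt--Clausen theorem. Apply Proposition \ref{pd} with $W_{p-1}=c_{p-1}$. The values of these forms do not depend on $\Phi$, so one form $W$ serves for all associators.
\end{proof}

\begin{remark}
For an associator over a valued extension of $\Q_p$, some coefficient in each even degree $n$ has valuation at most $-a_p(n)$. Since $a_p(n)/n$ tends to $p/(p-1)^2$, the $p$-adic radius of convergence obtained in \cite{APS} is the largest possible.
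\end{remark}

\begin{remark}
The form $W$ involves only shuffles of the words $x^jy$ with $j\geq1$, and these begin with $x$ and end with $y$. Applying it to the Knizhnik--Zamolodchikov associator, we see that $(2\pi)^n/M(n)$ is an integer combination of convergent multiple zeta values of weight $n$, for each even $n\geq 2$. Examples of such identities are
$$
\frac{(2\pi)^4}{M(4)}=\zeta(3,1),\qquad
\frac{(2\pi)^6}{M(6)}=\zeta(2,2,2)-\zeta(4,2)-2\zeta(5,1).
$$
By Theorem \ref{main} below, no identity of this kind with a larger denominator follows from the associator equations.
\end{remark}

\subsection{Associators over $\Q_p$}
The matching upper bound over $\Q_p$ is Theorem 3.4 of \cite{APS}. We give the short argument in our notation.

\begin{proposition}\label{padic}
For every prime $p$, some $\Phi\in\Assoc(\Q_p)$ is bounded over $\Z_p$.
\end{proposition}

\begin{proof}
For odd $p$, put $\epsilon=1$ and let $\lambda$ be a topological generator of $\Z_p^*$. For $p=2$, put $\epsilon=2$ and $\lambda=5$. Then
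\begin{equation}\label{lambda}
v_p(\lambda^n-1)\leq a_p(n)-a_p(n-\epsilon)\qquad(n\geq2).
\end{equation}
Indeed, for odd $p$ both sides are $1+v_p(n)$ if $p-1$ divides $n$, and zero otherwise. For $p=2$ the two sides are $2+v_2(n)$ and $2+v_2(n(n-1))$.

Choose $\gamma$ with $\chi(\gamma)=\lambda$, and put $f=f^\gamma$. By (G1), we have $f_1=0$, and $f_2$ and all $k!\,f_k$ have coefficients in $\Z_p$. Hence $M(k-\epsilon)f_k$ has coefficients in $\Z_p$ for $k\geq2$. For odd $p$ this follows from \eqref{fact}, and for $p=2$ from the inequality $v_2(k!)\leq a_2(k-2)$, valid for $k\geq3$.

The associator $\Phi$ of (G3) satisfies
$$
(\lambda^n-1)\,\Phi_n=\sum_{k=2}^n(f_k*\Phi)_n .
$$
Let $n\geq 2$, and suppose that $\Phi$ is bounded up to degree $n-1$. By \eqref{word} and \eqref{div}, the right-hand side has coefficients in $M(n-\epsilon)^{-1}\Z_p$. By \eqref{lambda}, $\Phi$ is then bounded up to degree $n$.
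\end{proof}

\section{Rational associators}

\subsection{Extension of bounded associators}
For a subring $R\subset\K$, we denote by $\grt_n(R)$ the set of elements of $\grt_n(\K)$ with coefficients in $R$. In this subsection, boundedness is understood over $R$.

\begin{proposition}\label{extend}
Let $\Phi\in\Assoc(\K)$ be bounded.

{\rm(a)} If $\psi\in M(n)^{-1}\grt_n(R)$, then $e^{L_\psi}\Phi$ is bounded.

{\rm(b)} Let $\Psi\in\Assoc(\K)$ be bounded up to degree $k$. There are $\psi_n\in M(n)^{-1}\grt_n(R)$, $1\leq n\leq k$, such that the bounded associator $e^{L_{\psi_k}}\cdots e^{L_{\psi_1}}\Phi$ agrees with $\Psi$ up to degree $k$.
\end{proposition}

\begin{proof}
(a) The operator $M(n)L_\psi$ preserves $R\langle x,y\rangle$ and raises the degree by $n$. So the term $L_\psi^m\Phi_j/m!$ has degree $j+nm$, and its product with $M(j)M(n)^m\,m!$ has coefficients in $R$. By \eqref{div}, this integer divides $M(j+nm)$.

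(b) Let $n\leq k$, and suppose that a bounded associator $\Phi'$ agrees with $\Psi$ in degrees less than $n$. The difference $\psi_n=\Psi_n-\Phi'_n$ lies in $\grt_n(\K)$ by (A), and it has coefficients in $M(n)^{-1}R$. By (B) and (a), $e^{L_{\psi_n}}\Phi'$ is a bounded associator which agrees with $\Psi$ up to degree $n$. We start with $\Phi'=\Phi$ and repeat this step for $n=1,\dots,k$.
\end{proof}

\subsection{Optimal rational associators}
Let $\Assoc_M\subset\Assoc(\Q)$ and $\Assoc_M^{(k)}\subset\Assoc^{(k)}(\Q)$ be the subsets of elements which are bounded over $\Z$.

\begin{theorem}\label{main}
{\rm(i)} For every $\Phi\in\Assoc(\Q)$ and every even $n$, the denominator of $\Phi_n$ is divisible by $M(n)$.

{\rm(ii)} There is an even $\Phi\in\Assoc(\Q)$ such that the denominator of $\Phi_n$ is equal to $M(n)$ for every even $n$.

{\rm(iii)} The truncation map $\Assoc_M\to\Assoc_M^{(k)}$ is surjective for every $k$, and every even element of $\Assoc_M^{(k)}$ has an even preimage.
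\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{lowerbound}.

Next we show that $\Assoc_M$ is nonempty. Suppose that $\Psi\in\Assoc(\Q)$ is bounded over $\Z$ up to degree $n-1$. For $n=1$ any rational associator will do. Let $V$ be the quotient of the space of homogeneous polynomials of degree $n$ over $\Q$ by $\grt_n(\Q)$. The polynomials with coefficients in $M(n)^{-1}\Z$ map onto a full lattice $\Lambda\subset V$.

Fix a prime $p$. By Propositions \ref{padic} and \ref{extend}(b), some $\Phi\in\Assoc(\Q_p)$ is bounded over $\Z_p$ and agrees with $\Psi$ up to degree $n-1$. By (A), the polynomials $\Psi_n$ and $\Phi_n$ have the same class in $V\otimes\Q_p$. So the class of $\Psi_n$ lies in $\Lambda\otimes\Z_p$.

The coordinates of this class in a basis of $\Lambda$ are therefore rational numbers which are $p$-integral for all $p$, that is, integers. Hence there is $\psi\in\grt_n(\Q)$ such that $\Psi_n+\psi$ has coefficients in $M(n)^{-1}\Z$. The rational associator $e^{L_\psi}\Psi$ agrees with $\Psi$ up to degree $n-1$ and is bounded up to degree $n$. Repeating this step, we obtain a sequence of associators which stabilizes in each degree. Its limit belongs to $\Assoc_M$.

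Now take an element of $\Assoc_M^{(k)}$. By Theorem \ref{drinfeld}(a) it is the truncation of a rational associator. By Proposition \ref{extend}(b) with $R=\Z$, it is then the truncation of some $\Phi\in\Assoc_M$. This proves surjectivity.

Suppose that the given element is even but $\Phi$ is not, and let $n>k$ be the least odd number with $\Phi_n\neq0$. Applying (A) to $\Phi(x,y)$ and $\Phi(-x,-y)$, we find that $\psi=-\Phi_n$ lies in $M(n)^{-1}\grt_n(\Z)$. By Proposition \ref{extend}(a), we have $e^{L_\psi}\Phi\in\Assoc_M$. This associator agrees with $\Phi$ below degree $n$ and vanishes in degree $n$. Iterating and passing to the limit, we obtain an even preimage. This completes the proof of (iii).

Finally, (iii) for $k=0$ gives an even element of $\Assoc_M$. By (i), it has the denominators stated in (ii).
\end{proof}

\begin{remark}
Once $\Phi_1,\dots,\Phi_{n-1}$ are chosen, the associator equations in degree $n$ form an inhomogeneous linear system for $\Phi_n$. Part (iii) says that one can solve these systems one after another over $M(n)^{-1}\Z$, making arbitrary choices, and never meet an obstruction.
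\end{remark}

\begin{remark}
Proposition \ref{extend} uses no property of $M$ other than \eqref{div}. So (iii) remains true for any sequence of multiples of $M(n)$ which satisfies \eqref{div}. The sequence $D(n)$ is of this kind, because $v_p(m!)\leq(m-1)/(p-1)$ for $m\geq1$. In this way one recovers the main theorem of \cite{APS}.
\end{remark}

\section{Convergent associators}

\subsection{Majorants}
For $h\in\CC\ser$, let $\|h_n\|$ be the sum of the absolute values of the coefficients of $h_n$, and put $|h|(r)=\sum_n\|h_n\|r^n$. We call $h$ \emph{convergent} if this series has positive radius of convergence. The norm is submultiplicative, and for homogeneous $\psi$ and $h$ we have
\begin{equation}\label{normL}
\|L_\psi h\|\leq(2\deg h+1)\,\|\psi\|\,\|h\|.
\end{equation}

\begin{proposition}\label{majorant}
Let $g_0=1$. If $h$ and $g$ are convergent, then so are $h*g$ and $\check g$. If $Eg=\xi*g$ and $\xi$ is convergent, then $g$ is convergent.
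\end{proposition}

\begin{proof}
Write $\preceq$ for coefficientwise inequality. If $|g-1|\preceq U$ and $U(0)=0$, then $|g^{\pm1}|\preceq(1-U)^{-1}$, and so
\begin{equation}\label{maj}
|h*g|(r)\preceq(1-U)^{-1}\,|h|\big(r(1-U)^{-2}\big).
\end{equation}
This proves the claim about $h*g$.

We have $\check g=1-(g-1)*\check g$, and in the last claim $ng_n=(\xi*g)_n$ with $\xi_0=0$. In both cases we must show the convergence of a series $q$ with $q_0=1$ and $\|q_n\|\leq\|(v*q)_n\|$ for $n\geq1$, where $v$ is convergent and $v_0=0$. By the implicit function theorem, the equation
$$
U=(1-U)^{-1}\,|v|\big(r(1-U)^{-2}\big)
$$
has an analytic solution $U(r)$ with $U(0)=0$. Since $(v*q)_n$ involves only $q_1,\dots,q_{n-1}$, inequality \eqref{maj} and induction on the degree give $|q-1|\preceq U$.
\end{proof}

The constructions in the next proof go back to \cite{Dr}. What we need in addition is control of the norms.

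\begin{proposition}\label{real}
{\rm(a)} There is an even convergent associator over $\R$.

{\rm(b)} There are a constant $C$ and elements $\tau_k\in\grt_k(\R)$, for odd $k\geq3$, such that $c_k(\tau_k)=1$ and $\|\tau_k\|\leq C^k$.
\end{proposition}

\begin{proof}
The Knizhnik--Zamolodchikov series $\Phi_{KZ}$ has real coefficients, it satisfies $c_k(\Phi_{KZ})=-\zeta(k)$ for $k\geq2$, and
$$
\Phi^\pm(x,y)=\Phi_{KZ}\Big(\pm\frac{x}{2\pi i},\pm\frac{y}{2\pi i}\Big)
$$
are associators over $\CC$ \cite{Dr}. They are convergent \cite{AET}.

(a) The series $\xi^\pm=(E\Phi^\pm)*\check\Phi^\pm$ are convergent. They are exchanged by complex conjugation, and also by $(x,y)\mapsto(-x,-y)$. So $\xi=(\xi^++\xi^-)/2$ is real, even and convergent. By Theorem \ref{drinfeld}(c), there is an associator $\Psi$ with $E\Psi=\xi*\Psi$. This equation determines $\Psi$ recursively, so $\Psi$ is real and even. It is convergent by Proposition \ref{majorant}.

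(b) The element $g=\check\Phi^+*\Phi^-$ of $\mathrm{GRT}(\CC)$ is convergent. The curve $t\mapsto g(tx,ty)*\check g$ in $\mathrm{GRT}(\CC)$ passes through the identity at $t=1$. Its derivative there is the convergent series $\eta=(Eg)*\check g\in\grt(\CC)$. For odd $k\geq3$, formula \eqref{depth} gives
$$
c_k(\eta)=k\,c_k(g)=k\big(c_k(\Phi^-)-c_k(\Phi^+)\big)=\frac{2k\,\zeta(k)}{(2\pi i)^k}.
$$
We take for $\tau_k$ the real part of $\eta_k/c_k(\eta)$.
\end{proof}

\subsection{Bounds on numerators}
For odd $n\geq3$, define a positive integer $N_n$ by
$$
c_n\big(\grt_n(\Z)\big)=N_n\Z .
$$
The left-hand side is nonzero by Proposition \ref{real}(b). These numbers were considered by Ihara and Sharifi (see \cite{Sh}). Consider the hypothesis
\begin{equation}\label{hyp}
N_n\leq C^n\,n!\qquad\text{for some constant $C$ and all odd $n\geq3$.}
\end{equation}
In the Appendix we show that Vandiver's conjecture implies the much stronger bound $N_n\leq C^n$.

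We shall use the Deligne--Drinfeld conjecture, proved in \cite{OpenAI} (see \cite{W} for a simplified proof, and \cite{Br} for the earlier freeness theorem). It states that the Lie algebra $\bigoplus_n\grt_n(\Q)$ is freely generated by one element in each odd degree $n\geq3$. Since $c_n$ vanishes on brackets, it follows that the brackets span the kernel of $c_n$ in each odd degree, and that the elements $\tau_k$ generate $\bigoplus_n\grt_n(\R)$.

\begin{proposition}\label{covering}
Assume \eqref{hyp}. There is a constant $C$ such that, for all $n$, every element of $\grt_n(\R)$ lies within distance $C^n$ of $M(n)^{-1}\grt_n(\Z)$.
\end{proposition}

\begin{proof}
Choose $\sigma_k\in\grt_k(\Z)$ with $c_k(\sigma_k)=N_k$. For a sequence $w=(k_1,\dots,k_m)$ of odd integers $k_i\geq3$ with sum $n$, put
$$
\tau_w=\{\tau_{k_1},\{\tau_{k_2},\dots,\tau_{k_m}\}\dots\},\qquad N_w=N_{k_1}\cdots N_{k_m},
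$$
and define $\sigma_w\in\grt_n(\Z)$ like $\tau_w$. Let $\Gamma^m\subset\grt_n(\R)$ be the degree $n$ part of the $m$-th term of the lower central series. It is spanned by the $\tau_w$ with $w$ of length at least $m$. Since $\sigma_k-N_k\tau_k$ is a sum of brackets, we have $\sigma_w\equiv N_w\tau_w$ modulo $\Gamma^{m+1}$ for $w$ of length $m$.

An element of $\Gamma^m$ is congruent modulo $\Gamma^{m+1}$ to a sum $\sum t_wN_w\tau_w$ over sequences of length $m$, and hence to $\sum[t_w]\sigma_w+\sum(t_w-[t_w])N_w\tau_w$. Applying this for $m=1,2,\dots$, we see that each element of $\grt_n(\R)$ is within distance $\sum_wN_w\|\tau_w\|$ of $\grt_n(\Z)$.

By \eqref{normL}, each bracket contributes a factor of at most $2n+2$ to the norm. We also have $k_1!\cdots k_m!\leq n!/m!$. So \eqref{hyp} and Proposition \ref{real}(b) give, for some constant $C_1$,
$$
N_w\|\tau_w\|\leq C_1^n\,\frac{(2n+2)^m}{m!}\,n!\leq C_1^n\,e^{2n+2}\,M(n).
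$$
There are at most $2^n$ sequences $w$, and it remains to rescale by $M(n)^{-1}$.
\end{proof}

\begin{theorem}\label{convergent}
{\rm(i)} For every prime $\ell$ there is an even convergent rational associator which is bounded over $\Z[1/\ell]$.

{\rm(ii)} If \eqref{hyp} holds, and in particular if Vandiver's conjecture holds, then the associator of Theorem {\rm\ref{main}(ii)} can be chosen convergent.
\end{theorem}

\begin{proof}
Put $R=\Z[1/\ell]$ in case (i) and $R=\Z$ in case (ii). There is a constant $C$ such that $\grt_n(\R)$ lies within distance $C^n$ of $M(n)^{-1}\grt_n(R)$ for all $n$. In case (i) this subgroup is dense, and in case (ii) we use Proposition \ref{covering}.

Start with the associator $\Psi$ of Proposition \ref{real}(a). Let $n\geq2$ be even, and suppose that $\Psi'$ is an even real associator which is bounded over $R$ up to degree $n-1$. By Theorem \ref{main} and Proposition \ref{extend}(b), some associator $\Phi'$ is bounded over $R$ and agrees with $\Psi'$ up to degree $n-1$. By (A), we can write
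$$
\Phi'_n-\Psi'_n=\psi_n+\rho,\qquad\psi_n\in\grt_n(\R),\quad\|\psi_n\|\leq C^n,\quad\rho\in M(n)^{-1}\grt_n(R).
$$
The associator $e^{L_{\psi_n}}\Psi'$ is even, and its component of degree $n$ is $\Phi'_n-\rho$. So it is bounded up to degree $n+1$. In the limit we obtain an even associator
$$
\Phi=\cdots e^{L_{\psi_6}}e^{L_{\psi_4}}e^{L_{\psi_2}}\Psi
$$
which is bounded over $R$, and in particular rational.

Expand the exponentials. By \eqref{normL}, each operator $L_{\psi_j}$ in a term of total degree $n$ multiplies the norm by at most $(2n+1)C^j$. Hence $\|\Phi_n\|\leq\sum_{k\leq n}\|\Psi_k\|\,C^{n-k}\beta_{n-k}$, where
$$
\sum_m\beta_mt^m=\exp\big((2n+1)(t+t^2+t^3+\cdots)\big).
$$
Putting $t=1/2$ gives $\beta_m\leq2^me^{2n+1}$. Therefore
$$
\|\Phi_n\|\leq e^{2n+1}\sum_{k\leq n}\|\Psi_k\|\,(2C)^{n-k},
$$
and $\Phi$ is convergent because $\Psi$ is.
\end{proof}

\section{The Kontsevich invariant}\label{sec:knots}

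We refer to \cite{CDM} for the standard facts used in this section. Let $\Chord(\Q)$ be the completed bialgebra of chord diagrams on an oriented circle, modulo the four-term relation and the diagrams with an isolated chord. Its coproduct has the form described in Section \ref{lower}. The \emph{denominator} of a homogeneous element is the least positive integer which multiplies it into the $\Z$-span of chord diagrams.

Let $I(K)=\sum_nI_n(K)$ be the Kontsevich invariant of an oriented knot $K$, normalized as in \cite{APS}. It can be computed from a bracketed diagram of $K$ and any associator $\Phi$ \cite{LM}. Each crossing contributes $e^{\pm t/2}$, where $t$ is a chord joining the two strands. Each change of bracketing contributes $\Phi(A,B)^{\pm1}$, where $A$ and $B$ are signed sums of chords. The result is divided by the analogous expression for a fixed diagram of the unknot with two maxima, once for each maximum of the diagram of $K$.

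The element $I(K)$ is group-like, and $I_1(K)=0$. Taking the mirror image multiplies $I_n(K)$ by $(-1)^n$. For connected sums we have $I(K\#K')=I(K)I(K')I(O)^{-1}$, where $O$ is the unknot.

Let $\nabla_K(z)=1+\alpha(K)z^2+\cdots\in\Z[z^2]$ be the Conway polynomial. Let $W_n$ be the weight system of its coefficient of $z^n$, which is an integral form. Bar-Natan and Garoufalidis \cite{BG} proved that
\begin{equation}\label{conway}
\sum_nW_n\big(I(K)\big)u^n=\frac{u}{e^{u/2}-e^{-u/2}}\;\nabla_K\big(e^{u/2}-e^{-u/2}\big).
\end{equation}

As usual, a singular knot with $s$ double points stands for the alternating sum of its $2^s$ resolutions.

\begin{proposition}\label{singular}
If $S$ is a singular knot with $s\geq0$ double points and $n\geq s$, then the denominator of $I_n(S)$ divides $M(n-s)$.
\end{proposition}

\begin{proof}
For $s=0$ this is the argument of \cite[Section 5]{APS}. We compute with $\Phi\in\Assoc_M$. The components of degree $k$ of $\Phi^{\pm1}$ and, by \eqref{fact}, of $e^{\pm t/2}$ have denominators dividing $M(k)$. By \eqref{div}, the same is true of the normalizing factor. A double point contributes, up to sign,
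$$
e^{t/2}-e^{-t/2}=t\sum_{k\text{ even}}\frac{t^k}{2^k(k+1)!},
$$
and $2^k(k+1)!$ divides $M(k)$ for even $k$ by \eqref{fact}. Multiplying all contributions and using \eqref{div}, we get the claim.
\end{proof}

Let $T$ be the right-handed trefoil and $F$ the figure-eight knot, so that $\alpha(T)=1$ and $\alpha(F)=-1$.

\begin{theorem}\label{knots}
For every knot $K$, the denominator of $I_n(K)$ divides $M(n)$ if $n$ is even, and divides $M(n-3)$ if $n\geq3$ is odd. For $K=T\#F$ it is equal to this number for every $n\geq2$.
\end{theorem}

\begin{proof}
The upper bound for even $n$ is the case $s=0$ of Proposition \ref{singular}.

For odd $n$, let $\mathcal K_s$ be the span of the singular knots with $s$ double points in the free abelian group on knots. The group $\mathcal K_1$ consists of the combinations whose coefficients add up to zero. The class of a singular knot in $\mathcal K_s/\mathcal K_{s+1}$ depends only on its chord diagram, and it vanishes if there is an isolated chord. So $\mathcal K_1=\mathcal K_2$, and $\mathcal K_2/\mathcal K_3$ is generated by the diagram with two crossing chords, on which $\alpha$ equals $1$. It follows that
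$$
K-O-\alpha(K)\,(O-F)\in\mathcal K_3 .
$$
The knots $O$ and $F$ are isotopic to their mirror images, so $I_n(O)=I_n(F)=0$ for odd $n$. The upper bound now follows from Proposition \ref{singular} with $s=3$.

Let $K=T\#F$. Then $\alpha(K)=0$, and \eqref{conway} gives $W_2(I(K))=-1/24$. Let $p$ be an odd prime. In the expansion
$$
\frac{u}{e^{u/2}-e^{-u/2}}=\sum_{k\text{ even}}(2^{1-k}-1)\,\frac{B_k}{k!}\,u^k
$$
the coefficients with $k<p-1$ are $p$-integral. The coefficient with $k=p-1$ has valuation $-1$, because $2^{2-p}-1\equiv1$ modulo $p$. The second factor in \eqref{conway} has constant term $1$ and is $p$-integral up to degree $p-1$. So $W_{p-1}(I(K))$ has valuation $-1$. By Proposition \ref{pd}, for each even $n$ there is an integral form $P_n$ of degree $n$ with $P_n(I(K))=1/M(n)$; for $n=0$ we take the counit. This proves equality for even $n$.

In degree three there are two chord diagrams without isolated chords. There is an integral form $V$ which equals $2$ on the diagram $\Theta$ with three pairwise crossing chords, and $1$ on the other one. Turn the three crossings of the standard diagram of $T$ into double points. The resulting singular knot has chord diagram $\Theta$, and it equals $T$ minus its mirror image, since the six unknots among the resolutions cancel. Hence $2I_3(T)=\Theta$. Since $I_3(K)=I_3(T)$, we get $V(I(K))=1$. For odd $n\geq3$, the integral form $VP_{n-3}$ of degree $n$ therefore takes the value $1/M(n-3)$ on $I(K)$. This proves equality for odd $n$.
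\end{proof}

\appendix

\section{An estimate for integral generators of $\grt$}

Vandiver's conjecture asserts that no odd prime $p$ divides the class number of the maximal real subfield of $\Q(\mu_p)$. Here we deduce hypothesis \eqref{hyp} from it. For odd primes $p$, a bound of this kind on $v_p(N_n)$ is due to Sharifi \cite[Corollary 7]{Sh}. We derive the version that we need from Proposition \ref{extend}.

Let $p$ be a prime, let $n\geq3$ be odd, and put $\omega_j=e^{2\pi i/p^j}$. The Soul\'e character $\kappa_n:\mathrm{Gal}(\bar\Q/\Q(\mu_{p^\infty}))\to\Z_p$ is, modulo $p^j$, the Kummer character of a $p^j$-th root of
\begin{equation}\label{soule}
\prod_{0<a<p^j,\ p\nmid a}(1-\omega_j^{\,a})^{a^{n-1}} .
\end{equation}
We use two known facts. First, for $\gamma$ with $\chi(\gamma)=1$ one has
\begin{equation}\label{ihara}
c_n(f^\gamma)=\pm\frac{\kappa_n(\gamma)}{(p^{n-1}-1)\,(n-1)!},
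\end{equation}
see \cite[\S6]{Ih}. Second, if $p$ is odd and satisfies Vandiver's conjecture, then $\kappa_n$ is surjective for all odd $n\geq3$ \cite{IS}.

\begin{proposition}
Assume Vandiver's conjecture. Then $N_n$ divides $2M(n)/(n-1)!$ for every odd $n\geq3$. In particular, $N_n\leq C^n$ for some constant $C$.
\end{proposition}

\begin{proof}
Fix a prime $p$, an element $\gamma$ with $\chi(\gamma)=1$, and $\Phi\in\Assoc_M$. The series $f^\gamma$ is bounded over $\Z_p$ by (G1) and \eqref{fact}. By (G2), $f^\gamma*\Phi$ is an associator, and it is bounded over $\Z_p$. By Proposition \ref{extend}(b), it agrees up to degree $n$ with $e^{L_{\psi_n}}\cdots e^{L_{\psi_1}}\Phi$ for some $\psi_k\in M(k)^{-1}\grt_k(\Z_p)$. Formula \eqref{depth} gives $c_n(f^\gamma)=c_n(\psi_n)$. Since $\grt_n(\Z_p)=\grt_n(\Z)\otimes\Z_p$, we conclude that $M(n)\,c_n(f^\gamma)\in N_n\Z_p$. By \eqref{ihara},
$$
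v_p(N_n)\leq v_p\big(M(n)/(n-1)!\big)+v_p\big(\kappa_n(\gamma)\big).
$$

For odd $p$ we can choose $\gamma$ with $\kappa_n(\gamma)=1$. For $p=2$ and $j=2$, the product \eqref{soule} equals $(1-i)(1+i)^{3^{n-1}}$, which is $2$ times a fourth power. No fourth root of $2$ lies in an abelian extension of $\Q$, so we can choose $\gamma$ with $v_2(\kappa_n(\gamma))\leq1$. This proves the divisibility.

Finally, $a_p(n)\leq pn/(p-1)^2$ and $v_p(n!)\geq n/p-1$. By Chebyshev's estimate,
$$
\ln\frac{M(n)}{n!}\leq n\sum_p\frac{(2p-1)\ln p}{p\,(p-1)^2}+\sum_{p\leq n+1}\ln p=O(n),
$$
and the last assertion follows.
\end{proof}

\end{document}
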